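\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Alpha-invariants of Fano threefolds of degree $22$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\alpha$-invariant of a general smooth Fano threefold of Picard rank one and degree $22$ equals $\frac23$. For every such threefold it is at least $\frac12$, with equality exactly when some line on the threefold meets no other line. We also extend the equivariant formula of Cheltsov and Shramov to all these threefolds and all reductive groups that preserve no point, line or twisted cubic.
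\end{abstract}

\maketitle

Throughout, the ground field is $\CC$.

\section{Introduction}

Let $X$ be a smooth Fano threefold of type $V_{22}$, so that $\mathrm{Pic}(X)$ is generated by $H=-K_X$ and $H^3=22$. Let $G\subset\mathrm{Aut}(X)$ be a reductive subgroup. By Demailly's appendix to \cite{CS08}, Tian's invariant $\alpha_G(X)$ is the infimum of the log canonical thresholds of the pairs $(X,\frac1n\mathcal D)$, where $\mathcal D\subset|nH|$ is a $G$-invariant linear system. For trivial $G$ it is denoted by $\alpha(X)$.

Donaldson \cite{Do} showed that $\alpha_G(X)=\frac56$ for the Mukai--Umemura threefold and $G=\mathrm{PGL}_2(\CC)$. This threefold belongs to the family $V_u$, $u\in\CC\setminus\{0,1\}$, of all threefolds of type $V_{22}$ with a faithful $\CC^*$-action \cite{KP1}. Cheltsov and Shramov proved

\begin{theorem}[\cite{CS}]\label{theorem:CS}
Let $G=\CC^*\rtimes\boldsymbol\mu_2$. Then $\alpha_G(V_u)$ equals $\frac23$ if $u=2$, equals $\frac34$ if $u=\frac34$, and equals $\frac45$ otherwise.
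\end{theorem}

This gives K\"ahler--Einstein metrics on all $V_u$ but two, and Fujita \cite{Fu} settled the remaining two. For recent work on the K-moduli of the whole family, see \cite{KLPZ}.

Much less is known about the $\alpha$-invariants of other pairs $(X,G)$. For the trivial group, the double projection from a line gives $\alpha(X)\le\frac23$, and $\alpha(X)=\frac12$ for the Mukai--Umemura threefold \cite{CS08,CS09}. Dinew, Kapustka and Kapustka \cite{DKK} showed that $\alpha_{\CC^*}(V_u)\le\frac12$. To our knowledge, neither the general value of $\alpha(X)$ nor its minimum has been determined. Our main result requires no symmetry.

\begin{theorem}\label{theorem:main}
Let $X$ be any smooth Fano threefold of type $V_{22}$.
\begin{itemize}
\item[(i)] One has $\frac12\le\alpha(X)\le\frac23$.
\item[(ii)] One has $\alpha(X)=\frac12$ if and only if $X$ contains a line that meets no other line on $X$.
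\item[(iii)] If $X$ is general, then $\alpha(X)=\frac23$. More precisely, this holds whenever all lines on $X$ are good in the sense of Definition~\ref{definition:good}.
\end{itemize}
\end{theorem}

The same method shows that the three values in Theorem~\ref{theorem:CS} do not depend on the presence of a torus.

\begin{theorem}\label{theorem:equivariant}
Let $X$ be any smooth Fano threefold of type $V_{22}$. Suppose that $G$ preserves no point, no line and no twisted cubic in $X$.
\begin{itemize}
\item[(i)] If some $G$-invariant surface in $|H|$ has an ordinary triple curve, then $\alpha_G(X)=\frac23$.
\item[(ii)] If there is no such surface, but some $G$-invariant surface in $|H|$ has a tacnodal curve, then $\alpha_G(X)=\frac34$.
\item[(iii)] Otherwise $\alpha_G(X)\ge\frac45$, with equality if $G$ preserves a smooth conic.
\end{itemize}
\end{theorem}

\begin{corollary}\label{corollary:Vu}
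One has $\alpha(V_u)=\alpha_{\CC^*}(V_u)=\frac12$ for all $u$. Theorem~\ref{theorem:CS} remains true for every dihedral subgroup of order $2k\ge26$ in $\CC^*\rtimes\boldsymbol\mu_2$.
\end{corollary}

\begin{remark}
We do not compute $\alpha(X)$ for every $X$. For instance, if $X$ contains a special line and is not as in Theorem~\ref{theorem:main}(ii), we only get $\frac12<\alpha(X)\le\frac35$, see Remark~\ref{remark:3-5}. We expect that $\alpha(X)$ is always computed by a hyperplane section with a triple line. We prove this in cases (ii) and (iii) of Theorem~\ref{theorem:main}.
\end{remark}

Here is the idea of the proof. As in \cite{CS}, Sarkisov links control the singularities of a divisor along curves of small degree. We treat all other curves at once by bounding the genus of a hyperplane section of the divisor, so no classification of invariant curves is needed. The main difficulty comes from points, which play no role in \cite{CS}. By Nadel vanishing, a bad point forces a bad curve through it. We combine the resulting inequalities with inversion of adjunction.

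In \S\ref{section:pairs} and \S\ref{section:links}, we collect facts on log pairs and Sarkisov links. In \S\ref{section:genus}, we prove the genus estimates. Conics are treated in \S\ref{section:conics}, and lines in \S\ref{section:special} and \S\ref{section:good}. The results stated above are proved in \S\ref{section:proof}.

\section{Log pairs}\label{section:pairs}

Unless stated otherwise, $S\in|nH|$ is a prime divisor and $D=\frac1nS$. We write lc for log canonical. For a divisorial valuation $v$, let $A(v)$ be its log discrepancy. For an irreducible subvariety $Z$, let $\tau_Z(D)$ be the maximum of $v(D)/A(v)$ over all $v$ whose center contains $Z$. By convexity, $1/\alpha(X)$ is the supremum of $\tau_p(D)$ over all $S$ and all points $p$.

Inversion of adjunction \cite[\S7]{Ko} gives

\begin{lemma}\label{lemma:adjunction}
(i) Let $E$ be the exceptional divisor of the blow up of a smooth subvariety $Z$ of codimension $r$ in a smooth threefold. Let $v$ be centered in $Z$, and let $B$ be an effective $\mathbb Q$-divisor with proper transform $\wt B$. If $(E,\frac1c\wt B|_E)$ is lc at a general point of the center of $v$, then
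$$v(B)\le\mult_Z(B)\,v(E)+c\big(A(v)-rv(E)\big).$$

(ii) Let $f$ be a smooth curve on a smooth surface, and let $\Omega\ge0$ not contain $f$. If $k\le1$ and $(\Omega\cdot f)_z\le1$, then $kf+\Omega$ is lc at the point $z\in f$.
\end{lemma}

Let $C$ be an irreducible curve. By a \emph{monomial valuation along $C$} we mean the valuation $w=w_t$ with $w(x)=1$ and $w(y)=t\ge1$, for some analytic coordinates at a general point of $C$ in which $C=\{x=y=0\}$. Then $A(w)=1+t$. Thresholds on smooth surfaces are computed by weighted blow ups \cite{Ka}. So, if an effective boundary with coefficients at most $1$ is not lc along $C$, then some monomial valuation detects this.

We always use the following notation. Put $m=\mult_C D$ and $\phi(t)=w_t(D)$. Let $E$ be the exceptional divisor of the blow up of $C$. If $t>1$, let $C_2\subset E$ be the center of $w$, let $m_2=\mult_{C_2}\wt D$, and let $\mu$ be the coefficient of $C_2$ in $\wt D|_E$. Then $m_2\le\mu\le m$. The function $\phi$ is concave and non-decreasing, $\phi(t)/t$ is non-increasing, and $\phi(2)=m+m_2$. One has
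\begin{equation}\label{eq:phi}
\phi(t)\le m+\mu(t-1)\le mt,\qquad \phi(t)\le m+m_2\max\{1,t-1\},
\end{equation}
and
\begin{equation}\label{eq:three}
m+m_2\le3\quad\Longrightarrow\quad\phi(t)\le\max\{3,\tfrac32t\}.
\end{equation}

\begin{lemma}\label{lemma:Nadel}
Let $v$ be centered at a point $p\in X$. Let $\Delta=\lambda D+(1-\lambda)\mathcal B$, where $0<\lambda\le1$ and $\mathcal B\subset|H|$ is a linear system.
\begin{itemize}
\item[(i)] If $\Delta$ is lc at general points of all curves through $p$, then $v(\Delta)\le A(v)+v(\mathfrak m_p)$.
\item[(ii)] Suppose the same holds except for one line $\ell\ni p$, and $u(\Delta)\le A(u)+u(I_\ell)$ for all $u$ with center $\ell$. Then $v(\Delta)\le A(v)+v(I_\ell)$.
\item[(iii)] Suppose that $n=1$, that $\tau_C(D)\le\frac43$ for all curves $C\ni p$, and that $v(D)>\frac32A(v)$. Then $S$ is singular along three curves through $p$, and $v(D)\le A(v)+2v(I_C)$ for one of these curves $C$.
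\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the subscheme given by the multiplier ideal of $(1-\epsilon)\Delta$ for $0<\epsilon\ll1$. Its ideal consists of the functions $g$ with $u(g)\ge u(\Delta)-A(u)$ for all $u$, and $\dim Z\le1$. Nadel vanishing gives $h^0(\OO_Z)\le1$ and $h^1(\OO_Z)=0$. Thus $Z$ is empty, or a reduced point, or a curve without isolated or embedded points. This gives (i) and (ii).

For (iii), take $\lambda=1$. The transversal singularities of $S$ along curves through $p$ are at worst tacnodes, so $Z$ is reduced near $p$. As $h^1(\OO_Z)=0$, its branches at $p$ are coordinate axes in suitable coordinates $x,y,z$. If there are at most two, then $2v(I_Z)\le v(xyz)\le A(v)$, which is impossible. So there are three. Ordering $v(x)\le v(y)\le v(z)$, we get $v(I_Z)\le2v(y)$, and we take $C=\{y=z=0\}$.
\end{proof}

\section{Sarkisov links}\label{section:links}

We use the following facts from \cite{IP,KPS}. The threefold $X\subset\PP^{13}$ is an intersection of quadrics, contains lines, and is covered by (possibly degenerate) conics. The normal bundle of a line has type $(0,-1)$ or $(1,-2)$, and that of a smooth conic has type $(0,0)$ or $(1,-1)$. In each case the first type is called \emph{ordinary} and the second \emph{special}. Let $V_5\subset\PP^6$ be the quintic del Pezzo threefold.

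\begin{theorem}[{\cite{Ta}, \cite[Ch.~4]{IP}, \cite[\S5.2]{KPS}, \cite[Theorem~2.2]{KP1}, \cite[\S5]{KP2}}]\label{theorem:links}
Let $\wt X\to X$ be the blow up of a line, a smooth conic, or a point that lies on no line, with exceptional divisor $E$. Then there is a flop $\wt X\dashrightarrow Y$, where $Y$ is the blow up of a threefold $V$ along a smooth rational curve $\Gamma$. The hyperplane class $h$ of $V$ and the exceptional divisor $M_Y$ of $Y\to V$ are as follows.
$$
\begin{array}{c|c|c|c|c}
\text{center}&V&\Gamma&h&M_Y\\ \hline
\text{line}&V_5&\text{normal quintic}&H-2E&H-3E\\
\text{conic}&\text{smooth quadric}&\text{sextic}&H-2E&2H-5E\\
\text{point}&\PP^3&\text{sextic}&H-3E&3H-10E
\end{array}
$$
For a line $\ell$, the flopping curves on $\wt X$ are the transforms of the other lines meeting $\ell$, together with the negative section of $E$ if $\ell$ is special. Those on $Y$ are the transforms of the bisecant lines of $\Gamma$ in $V_5$. Every rational normal quintic in $V_5$ arises in this way.
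\end{theorem}

Let $M\subset X$ and $F\subset V$ be the transforms of $M_Y$ and $E$. We write $M_\ell$ or $M_C$ to indicate the center. Transforms on $Y$ and $V$ are marked by subscripts. Let $c(v)$ be the value of $v$ on the base ideal of $|h|$ on $\wt X$. This ideal is cosupported on the flopping curves.

Suppose that the center is a curve $C$. Let $f$ be a fiber of $E\to C$, and let $s$ be a minimal section. If $C$ is a conic, then no flopping curve lies in $E$, since $-K_{\wt X}|_E$ is ample. Each of them then has degree at most $2$ in $X$, since it lies in a $\PP^3$ together with $C$.

The divisors $-K_Y$, $F_Y$, $H_Y$, $D_Y$ have degrees $1$, $1$, $2$, $2-m$ on the fibers of $M_Y\to\Gamma$. Thus, if $S\ne M$, then
$$m\le2,\qquad \mult_\Gamma D_V=2-m,\qquad D_V\sim_{\mathbb Q}dh,$$
where $d=3-m$ for a line and $d=5-2m$ for a conic. Since $\wt D\sim_{\mathbb Q}-(2-m)K_{\wt X}+(m-1)h$ and $E\sim-K_{\wt X}-h$, we always have
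\begin{equation}\label{eq:flop}
v(\wt D)=v(D_Y)+(m-1)c(v),\qquad v(E)=v(F_Y)-c(v).
\end{equation}
For a line this gives, with $D_V=0$ if $S=M$,
\begin{equation}\label{eq:V5}
\begin{gathered}
v(D)=v(D_V)+mv(F)-b(v),\qquad A(v)=A_V(v)+v(F)-b(v),\\
\text{where}\quad b(v)=2v(I_\Gamma)+c(v)=v(F)+v(I_\Gamma)-v(E).
\end{gathered}
\end{equation}
Taking $D\in|H|$ general, we see that $b(v)$ is the value of $v$ on the linear system $\mathcal C_\Gamma$ given by $H^0(V_5,I_\Gamma^2(3))\cong H^0(X,H)$.

Suppose that $C$ is not a special line. A curve $C_2\subset E$ that dominates $C$ is of one of three kinds.
\begin{itemize}
\item[(a)] It is not contained in $\wt M$. Then $\wt X\dashrightarrow V$ is an isomorphism at its general point.
\item[(b)] It dominates $\Gamma$. Then $m_2\le2-m$ if $S\ne M$.
\item[(c)] It is the fiber of $M_Y$ over a point $q\in\Gamma$. Then it has anticanonical degree $1$, so $C_2=s$ and $C$ is not an ordinary conic. If $S\ne M$, then $\mult_qD_V=m_2+2-m$.
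\end{itemize}

Let $|H-jp|$ be the system of hyperplane sections with multiplicity at least $j$ at a point $p$. Let $f$ be the fiber over $p\in C$. Its image $f_V$ is a point, a line or a smooth conic, so it is cut out on $V$ by hyperplanes as a scheme. These hyperplanes give the subsystem $\mathcal B_C\subset|H-3p|$ of surfaces singular along $C$.

\begin{lemma}\label{lemma:base}
The base locus of $\mathcal B_C$ is contained in the union of $C$, the flopping curves, and the images of the fibers of $M_Y$ over $f_V\cap\Gamma$. Along the latter curves $\mathcal B_C$ has multiplicity $1$. In particular, $|H-3p|$ has finitely many base curves, and they are lines and conics. If $p$ lies on no line, then $|H-3p|$ has multiplicity at most $1$ along every curve through $p$.
\end{lemma}

\begin{proof}
Only the last assertion needs an argument. Suppose that $|H-3p|=\mathcal B_C$ for a conic $C\ni p$. This system has dimension $3$, so $f_V$ is a point. The projection of the quadric from this point contracts a hyperplane section. But the map given by $|H-3p|$ contracts only one surface, which lies in $|3H|$.
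\end{proof}

Finally, we recall some properties of $V_5$, see \cite{FN} and \cite[\S5.1]{KPS}. Finitely many lines pass through each point. A line $L$ has normal bundle of type $(0,0)$ or $(1,-1)$. Lines of the second type are called special, and they are the tangents to the $\mathrm{PGL}_2(\CC)$-invariant sextic. The blow up of $L$ is also the blow up of a smooth quadric threefold along a twisted cubic. The exceptional divisor over the cubic is the proper transform of the surface $F_L\in|h|$ swept out by the lines meeting $L$. This surface is singular exactly along $L$, with multiplicity $2$, and every other prime divisor in $|Nh|$ has multiplicity at most $N$ along $L$. Also, $\alpha(V_5)=\frac12$ by \cite{CS08,CS09}, that is,
\begin{equation}\label{eq:alphaV5}
v(B)\le dA_V(v)\quad\text{for every effective}\ B\sim_{\mathbb Q}dh\ \text{on}\ V_5.
\end{equation}

\section{Sectional genus}\label{section:genus}

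Suppose that a reduced plane curve germ $g=0$ has order $N=\theta(1+t)$ for the weights $(1,t)$, where $\theta\ge1$. Its $\delta$-invariant satisfies
\begin{equation}\label{eq:Milnor}
2\delta\ge(g_x\cdot g_y)\ge\frac{(N-1)(N-t)}{t}=\theta(\theta-1)\frac{(1+t)^2}{t}+1\ge(2\theta-1)^2.
\end{equation}
We call $S$ a \emph{scroll} if it is covered by lines. The next lemma is a form of the classical bound for the degree of a surface in terms of its sectional genus, cf.~\cite{Ha}.

\begin{lemma}\label{lemma:genus}
Let $\Sigma$ be a general member of $|H|$ or of $|H-p|$, and put $\nu=0$ or $\nu=\mult_pS$, respectively. Summing over the singular points of $S\cap\Sigma$, one has $\sum2\delta\le22n^2+2$. If $S$ is not a scroll, then
$$\sum2\delta\le22n^2-11n+\frac{9+\nu}{2}.$$
\end{lemma}

\begin{proof}
The linear system maps $S$ birationally onto a surface of degree $22n-\nu$. The curve $S\cap\Sigma$ is integral of arithmetic genus $11n^2+1$. Let $g$ be its geometric genus. It remains to show that $4g\ge22n-\nu-5$ if $S$ is not a scroll.

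By Lemma~\ref{lemma:base}, there are finitely many conics through $p$, so the image of $S$ is not covered by lines. Let $L$ be the hyperplane class on the minimal resolution of its normalization. Then $K+L$ is nef by the cone theorem. If $K\cdot L\ge0$, then $2g-2\ge L^2$. Otherwise the surface is ruled, so $K^2\le9$ and $0\le(K+L)^2\le4g+5-L^2$.
\end{proof}

\begin{lemma}\label{lemma:scroll}
Let $S$ be a scroll. Then $\mult_\ell S\le2n-1$ for every line $\ell$. Suppose that $\tau_C(D)>\frac54$ for a curve $C$ that is not a line. Then $n=1$, the curve $C$ is a tacnodal or an ordinary triple curve of $S$, and $S$ is singular along no other curve. Moreover, no other member of $|H|$ is singular along $C$.
\end{lemma}

\begin{proof}
By Theorem~\ref{theorem:links}, every line meets finitely many lines. So the link from $\ell$ maps a general ruling of $S$ to a line that meets $\Gamma$. These lines cannot pass through one point. Thus $S\ne M$ and $\Gamma\subset S_V$, which gives $m<2$.

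The normalization of $S$ is a $\PP^1$-bundle. By adjunction, the conductor has degree $n+1$ on its fibers. Hence each branch of the transversal singularity along $C$ has conductor exponent at most $n+1$. If the singularity has multiplicity $r$, then there are at most $r$ branches, and each exponent is at least $r-1$. The exponents add up to $2\delta$, so
$$(\tfrac52n-1)^2<2\delta\le(n+1)(n+2).$$
Therefore $n=1$, and the singularity is $\mathbf A_1$, $\mathbf A_2$, $\mathbf A_3$ or $\mathbf D_4$. Only the last two have $\tau_C(D)>\frac54$. Their exponents equal $2$, so the conductor has no other horizontal components. Finally, every ruling meets $C$, so it lies in every member of $|H|$ singular along $C$.
\end{proof}

\begin{proposition}\label{proposition:curves}
Let $C$ be an irreducible curve of degree at least $3$.
\begin{itemize}
\item[(i)] One has $\tau_C(D)\le\frac32$.
\item[(ii)] If $\deg C\ge4$ and $S$ is not a scroll, then $\tau_C(D)\le\frac54$.
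\item[(iii)] If $\phi(t)>t+\frac32$ for a monomial valuation along some line or conic, then $\tau_C(D)\le\frac43$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma:scroll}, we may assume that $S$ is not a scroll. Suppose that an assertion fails. We use \eqref{eq:Milnor} and the fact that $2\delta$ is even to contradict the bound $\sum2\delta\le22n^2-11n+\frac92$. For $n=1,2,3$ this bound is $15.5$, $70.5$, $169.5$.

In (i), the sum is at least $18$ for $n=1$. For $n\ge2$ it exceeds $3(3n-1)^2$, which is too large.

In (ii), the sum is at least $16$, $72$, $176$ for $n=1,2,3$. For $n\ge4$ it exceeds $(5n-2)^2$, which is too large.

In (iii), the transversal singularity along the line or conic is worse than a node or a cusp. So the sum is at least $12+4$ for $n=1$. For $n=2$ it exceeds $60+(2t+2)(1+\frac3t)>74$. For $n\ge3$ it exceeds $3(\frac83n-1)^2+(2n-1)^2$, which is too large.
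\end{proof}

\section{Conics}\label{section:conics}

\begin{proposition}\label{proposition:conic}
Let $C$ be a smooth conic. Then $\tau_C(D)\le\frac43$, and $\phi(t)\le1+\frac32t$ for all monomial valuations along $C$. If $C$ is ordinary, then $\tau_C(D)\le\frac54$. If $C$ is special, then it is a tacnodal curve of a surface in $|H|$ that is invariant under all automorphisms preserving $C$.
\end{proposition}

\begin{proof}
Suppose that $C$ is special. Then $(H-2E)\cdot s=0$. So $s$ is disjoint from the flopping curves, and it is the fiber over a point $q\in\Gamma$. Let $N\in|H|$ correspond to the tangent hyperplane section of the quadric at $q$. Its tangent cone at $q$ is a smooth conic. Thus $\wt N$ has an ordinary double curve $s$, and $N$ is tacnodal along $C$. Since $\tau_C(N)=\frac43$, we assume that $S\ne N$ when estimating $\tau_C(D)$.

Suppose that $S=M$, so that $m=\frac52$. We claim that $C_2$ has coefficient $j\le1$ in $\wt M|_E$. The horizontal part of $F_Y|_{M_Y}$ is a reduced section, which settles case (b). In case (c) this section meets $s$ transversally at one point, so $-1=\wt M\cdot s=1-2j$. Hence $\phi(t)\le\frac52+\frac12(t-1)$, and all assertions hold.

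Now let $S\ne M$. Since $\phi(t)\le2t$, the bound $\phi(t)\le1+\frac32t$ follows from $\tau_C(D)\le\frac43$, and we may assume that $t>1$. In case (b), we have $\phi(t)\le\max\{2,t\}$.

In case (c), a general line on the quadric through $q$ gives $\mult_qD_V\le d$, that is, $m+m_2\le3$. Suppose that $\phi(t)>\frac43(1+t)$. Then $t>8$ by \eqref{eq:three}. Also $n\ge2$, since otherwise $m_2\le1$. Now \eqref{eq:Milnor} gives $\sum2\delta>36n^2-27n+2$, contrary to Lemma~\ref{lemma:genus}.

In case (a), restrict $S_V$ to a general hyperplane section $\PP^1\times\PP^1$ of the quadric. We get an irreducible curve of bidegree $(nd,nd)$. Intersecting it with a ruling gives $m_2\le d$. If $m=2$, then \eqref{eq:phi} gives $\phi(t)\le\frac54(1+t)$. If $m<2$, then $nd=n+2n(2-m)\ge3$. Every subscheme of length $3$ lies on a curve of bidegree $(1,1)$, and every subscheme of length $8$ lies on one of bidegree $(2,2)$. The valuation $w_r$ has weights $(1,r-1)$ along $C_2$. Intersecting with such curves through the subscheme $y=x^{r-1}=0$, we obtain
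$$\phi(r)\le m+j(5-2m)\quad\text{for}\quad(r,j)=(2,1),\ (4,2),\ (9,4).$$
Since $\phi$ is non-decreasing and $\phi(t)/t\le m$ is non-increasing, this gives
$$\phi(t)\le\frac{5jt}{\min\{t,r\}+2j-1}.$$
Use the three pairs for $t\le3$, $3\le t\le7$ and $t\ge7$, respectively. In each range the right hand side is at most $\frac54(1+t)$.
\end{proof}

\section{Special lines}\label{section:special}

We first show that only the surfaces $M_\ell$ with $\ell$ special can have threshold at most $\frac12$.

\begin{lemma}\label{lemma:two}
Suppose that $S\ne M_\ell$ for every special line $\ell$ through $p$. Then $\tau_p(D)<2$. If $n\ge4$, then $\tau_p(D)\le\frac{125}{63}$.
\end{lemma}

\begin{proof}
Let $\theta$ be the maximum of $\frac32$ and the numbers $\tau_\ell(D)$ for lines $\ell\ni p$. By Propositions~\ref{proposition:curves} and~\ref{proposition:conic}, one has $\tau_C(D)\le\theta$ for all curves $C\ni p$. Let $v$ be centered at $p$, and put $a=v(\mathfrak m_p)\le\frac13A(v)$. Lemma~\ref{lemma:Nadel}(i) with $\lambda=1/\theta$ and $\mathcal B=|H-p|$ gives
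\begin{equation}\label{eq:theta}
v(D)\le\theta A(v)+a.
\end{equation}
If $S$ is a scroll and $n\le3$, then $\theta<\frac53$ by Lemma~\ref{lemma:scroll}, and we are done. We exclude this case from now on.

We claim that $\theta\le\frac{16}9$. If $S=M_\ell$ with $\ell$ ordinary, then $m_2\le1$ because $M_Y$ is smooth, and \eqref{eq:phi} gives $\tau_\ell(D)\le\frac{12}7$. If $S\ne M_\ell$ and $\phi(t)>\frac{16}9(1+t)$, then $t>8$ because $m\le2$. Then $2\delta>32n^2-18n+1$ by \eqref{eq:Milnor}, contrary to Lemma~\ref{lemma:genus}.

Let $\Sigma\in|H-p|$ be general. We claim that $(\Sigma,\frac25D|_\Sigma)$ is lc at $p$. Otherwise the curve $S|_\Sigma$ has threshold $1/\eta$ at $p$, with $2\eta>5n$. Then $2\delta\ge(2\eta-1)^2$, and $\nu=\mult_pS\le2\eta$. Lemma~\ref{lemma:genus} leaves only $n=1$, with $18\le2\delta\le\frac{31+\nu}2$. So $\nu\ge5$, which contradicts $2\delta\ge\nu(\nu-1)$.

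By inversion of adjunction, $\frac25v(D)+a\le A(v)$. Adding \eqref{eq:theta}, we get $\frac75v(D)\le\frac{25}9A(v)$.
\end{proof}

Fix a line $\ell$. Then $F$ is the unique hyperplane section of $V_5$ containing $\Gamma$, and $h|_E=-K_E$.

If $\ell$ is ordinary, then $E\cong\mathbb F_1$, and $|h|$ has finitely many base points on $E$. The squares of their multiplicities add up to $8-5=3$. So there are three simple base points, possibly infinitely near. Their blow up $\overline F$ is a weak del Pezzo surface of degree $5$, and $F$ is its anticanonical model. In particular, $\ell$ meets another line.

If $\ell$ is special, then $E\cong\mathbb F_3$, and $s$ is a fixed component of $|-K_E|$. So a general hyperplane section of $F$ is a rational curve. As its arithmetic genus is $1$, the surface $F$ is singular along a line $L$, that is, $F=F_L$. Its proper transform $F^\nu$ on the blow up of $L$ is a smooth scroll of degree $5$. The exceptional divisor cuts out a curve $R\subset F^\nu$, which is a double cover of $L$. This divisor maps onto a smooth quadric surface or a quadric cone containing the twisted cubic, so there are two cases.
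\begin{itemize}
\item The line $L$ is not special, $R$ is a section of degree $2$, and $F^\nu\cong\mathbb F_1$.
\item The line $L$ is special, $R$ is the union of a section of degree $1$ and a ruling $R_0$, and $F^\nu\cong\mathbb F_3$. Let $o\in L$ be the image of the node of $R$.
\end{itemize}
In both cases, all irreducible curves of degree $5$ on $F^\nu$ have class $h$. So the transform $\Gamma^\nu$ of $\Gamma$ is a section, $\Gamma^\nu\cdot R=2$, and $L$ is a bisecant of $\Gamma$.

We call $\ell$ \emph{isolated} if it meets no other line on $X$.

\begin{lemma}\label{lemma:isolated}
The line $\ell$ is isolated if and only if $\ell$ and $L$ are special and $o\in\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is special. Both sides of a flop have the same number of flopping curves. So $\ell$ is isolated if and only if $L$ is the only bisecant of $\Gamma$ in $V_5$. Any other bisecant is a ruling of $F$.

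If $L$ is special and $o\in\Gamma$, then $\Gamma\cap L=\{o\}$, and every ruling other than $L$ meets $\Gamma$ once. Otherwise take $x\in\Gamma^\nu\cap R$, with $x\in R_0$ if $L$ is special. Let $x'$ be its conjugate under $R\to L$. If $x'\ne x$, then $x'\notin\Gamma^\nu$, and the ruling through $x'$ meets $\Gamma$ twice. If $x'=x$, then $F^\nu\to V_5$ has differential of rank one at $x$, so the ruling through $x$ is tangent to $\Gamma$.
\end{proof}

\begin{proposition}\label{proposition:special}
Let $\ell$ be special. If $\ell$ is not isolated, then $v(M)<2A(v)$ for all $v$ centered in $\ell$. If $\ell$ is isolated, then $\mathrm{lct}(X,M)=\frac12$.
\end{proposition}

\begin{proof}
By \eqref{eq:V5}, we have
\begin{equation}\label{eq:M}
\begin{aligned}
v(M)-2A(v)&=v(F)+b(v)-2A_V(v)\\
&=2v(F)+v(I_\Gamma)-2A_V(v)-v(E).
\end{aligned}
\end{equation}
The scheme $\Gamma\cap L$ has length $2$. At a branch point of $R\to L$ other than $o$, the curve $\Gamma$ can only be tangent to the ruling, and not to $L$. So $I_\Gamma\OO_R$ has order at most $2$ at every smooth point of $R$. Inversion of adjunction, applied to $R$ and then to $F^\nu$, shows that $(V_5,F+\frac12I_\Gamma)$ is lc, except possibly at $o$ when $\ell$ is isolated. This proves the first assertion.

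Let $\ell$ be isolated. The stabilizer of $L$ in $\mathrm{PGL}_2(\CC)$ is a Borel subgroup, and it preserves $o$ and $F$. Since $\PP^6$ is the space of binary sextics, its torus $\CC^*$ has weights $(1,2,3)$ at $o$ and weights $0,\ldots,6$ on $H^0(V_5,h)$, and the equation of $F$ has weight $6$. Let $v_0$ be the valuation at $o$ given by these weights. Then $A_V(v_0)=v_0(F)=6$.

The torus has weights $(1,1)$ at the node of $R$. So it degenerates $\Gamma^\nu$ to an invariant curve of class $h$ with the same tangent direction at the node. A reducible curve of class $h$ through the node contains a component of $R$. Hence the limit is a smooth section that meets $R$ only at the node, and it maps isomorphically onto a curve $\Gamma_0\subset F$. This is a rational normal quintic, because hyperplane sections of $F$ have arithmetic genus $1$.

By Theorem~\ref{theorem:links}, the curve $\Gamma_0$ gives a threefold of type $V_{22}$ with a faithful $\CC^*$-action. By \cite[\S2]{CS}, the extreme weights on its anticanonical sections differ by $12$. The system $\mathcal C_{\Gamma_0}$ contains $3F$, which has the maximal possible weight $18$. So its minimal weight is $6$. The limit of $\mathcal C_\Gamma$ is $\mathcal C_{\Gamma_0}$, since their dimensions agree. Therefore $b(v_0)=6$, and \eqref{eq:V5} gives $v_0(M)=12$ and $A(v_0)=6$.

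Consider the invariant pair $(V_5,\frac12F+\frac12\mathcal C_{\Gamma_0})$. It is lc away from $o$ by \eqref{eq:M} applied to $\Gamma_0$, and $v_0$ has log discrepancy $0$. Being weighted homogeneous, it is lc at $o$, see \cite[\S8]{Ko}. By semicontinuity, $(V_5,\frac12F+\frac12\mathcal C_\Gamma)$ is lc. Now \eqref{eq:M} shows that $(X,\frac12M)$ is lc.
\end{proof}

\begin{remark}\label{remark:3-5}
If $\ell$ is special and $v=\mathrm{ord}_s$, then $A(v)=3$, and $v(M)\ge3+2c(v)\ge5$ by \eqref{eq:flop}. Thus $\alpha(X)\le\frac35$.
\end{remark}

\section{Good lines}\label{section:good}

\begin{definition}\label{definition:good}
A line $\ell\subset X$ is \emph{good} if either $F$ is smooth, or the following three conditions hold: the only singularity of $F$ is an ordinary double point $q$; the surface $F$ contains no special line of $V_5$; and no line in $F$ is tangent to $\Gamma$ at $q$.
\end{definition}

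\begin{lemma}\label{lemma:general}
On a general $X$, all lines are good.
\end{lemma}

\begin{proof}
We count the quintics $\Gamma$ that give lines which are not good. The non-normal surfaces $F$ form a family of dimension $2$, and on each of them $\Gamma$ moves in a family of dimension $6$. If $F$ is normal, then the transform of $\Gamma$ on $\overline F$ has self-intersection $3$. So it lies in one of finitely many free linear systems of dimension $4$.

Hyperplane sections with singularities worse than one ordinary double point form a family of dimension at most $4$. So do the singular sections containing a special line, because a general section through a given line is smooth. Nodal sections form a family of dimension $5$, and the tangency at $q$ imposes one condition on $\Gamma$.

Hence the quintics in question depend on at most $8$ parameters. Dividing by $\mathrm{PGL}_2(\CC)$, we get at most $5$ moduli of threefolds with finite automorphism group. But threefolds of type $V_{22}$ form an irreducible family with $6$ moduli.
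\end{proof}

In the rest of this section all lines on $X$ are good, and hence ordinary. Fix a line $\ell$. Then $\wt D|_E\sim_{\mathbb Q}ms+(m+1)f$. The surface $\overline F$ contains at most one $(-2)$-curve. So at most one coincidence of the following kinds occurs: a base point lies on $s$; two base points lie on one fiber; one base point is infinitely near to another. In particular, there are two proper base points outside $s$ that lie in distinct fibers.

We call $\ell$ \emph{critical} if a base point lies on $s$. This happens exactly when $s$ is of kind (c). Otherwise $s_V$ is a line.

The flopping curves are disjoint, with normal bundles of type $(-1,-1)$ or $(0,-2)$. So the flop is given by Reid's pagodas \cite[\S5]{Re}, and the second type corresponds to infinitely near base points. If a line $\ell'$ is flopped to a bisecant $L'$, then \eqref{eq:flop} gives
\begin{equation}\label{eq:pagoda}
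\mult_{\ell'}D=\mult_{L'}D_V+m-1.
\end{equation}
Thus $\wt D|_E$ has multiplicity at least $m-1$ at the proper base points.

Let $k$ be the coefficient of a fiber $f$ in $\wt D|_E$. A general curve in $|s+f|$ through a base point outside $s\cup f$ gives $k+(m-1)\le m+1$, so $k\le2$. By Lemma~\ref{lemma:adjunction},
\begin{equation}\label{eq:local}
v(D)\le2A(v)-2v(I_\ell)\quad\text{if $S\ne M$ and $v$ is centered in $\ell$}.
\end{equation}
Let $\mu_s$ be the coefficient of $s$. A general curve in $|s+2f|$ through two base points as above gives
\begin{equation}\label{eq:mu-k}
\mu_s+k\le3\quad\text{if $f\setminus s$ contains no base points}.
\end{equation}

\begin{lemma}\label{lemma:sigma}
Let $f$ be the fiber over $p\in\ell$. Then some surface in $|H-3p|$ has multiplicity $1$ along $\ell$ and cuts out $s+2f$ on $E$.
\end{lemma}

\begin{proof}
The map $H^0(I_\ell(1))\to H^0(E,s+2f)$ is surjective, since $12-7=5$. Take a section that cuts out $s+2f$. It is singular at $p$, and its quadratic part is a binary form on $f$. This form vanishes at the base points on $f$, since the section vanishes on all lines through $p$. The anticanonical system of $\overline F$ restricts to a complete system on the transform of $f$. So we can cancel the quadratic part by an element of $H^0(I_\ell^2(1))$.
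\end{proof}

Let $B$ be the pull back of $M_Y$ to $\overline F$. It is the sum of the proper transform $\overline\Gamma$ of $\Gamma$ and, if $F$ is singular at a point of $\Gamma$, of the $(-2)$-curve. It has normal crossings.

\begin{lemma}\label{lemma:M}
The pair $(X,\frac23M)$ is lc near $\ell$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the total exceptional divisors of $\overline F\to E$, and let $N$ be the reduced exceptional locus. The pull back of $\wt M|_E$ is $B+2\sum e_i$. So the log pull back of $\frac23\wt M|_E$ is
$$\tfrac23B+\tfrac13\textstyle\sum e_i\le\frac13B+\frac23\big(\frac12B+N\big).$$
The curve $B$ has degree $2$ on the $(-1)$-curves in $N$. It has degree $0$ on a $(-2)$-curve in $N$, so it neither contains nor meets such a curve. Thus $B$ and $\frac12B+N$ are lc. Now apply Lemma~\ref{lemma:adjunction}(i) with $c=\frac32$.
\end{proof}

\begin{lemma}\label{lemma:line}
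Let $S\ne M$, and let $w_t$ be a monomial valuation along $\ell$. Unless $\ell$ is critical and $C_2=s$, one has
$$\phi(t)\le\min\{mt,\ m+(3-m)t\}\le1+\tfrac32t.$$
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{eq:alphaV5} in case (a), and from \eqref{eq:phi} in case (b). For the second one, use the first term if $(m-\frac32)t\le1$, and the second term otherwise.
\end{proof}

Now let $\ell$ be critical. There are three base points $q_i$, which lie in distinct fibers $f_i$, with $q_1\in s$. Let $\ell_i$ be the corresponding lines. Let $W\to\wt X$ be the blow up of the three flopping curves, with exceptional divisors $G_i\cong\PP^1\times\PP^1$. Then $W$ dominates $Y$, and the transform of $E$ is $\overline F$. Write $\bar s$, $\bar f_i$ and $e_i=G_i\cap\overline F$ for the corresponding curves on $\overline F$.

The curve $\bar s$ is contracted to the node $q\in\Gamma$ of $F$. The curves $e_1$, $\bar f_2$, $\bar f_3$ map to lines $L_1$, $L_2$, $L_3$ through $q$. The directions of these lines and of $\Gamma$ are four distinct points of the smooth conic in $\Pi=\PP(T_qV_5)$ given by the tangent cone of $F$.

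\begin{lemma}\label{lemma:critical-s}
Let $\ell$ be critical and $\frac32\le m\le2$. If the center of $v$ on $W$ is contained in $\bar s$, then $v(D)\le\frac32A(v)$.
\end{lemma}

\begin{proof}
Put $m_2=\mult_s\wt D$, $\kappa=\mult_{\ell_1}D$ and $m_q=\mult_qD_V=m_2+2-m\le2$. The lines $L_i$ have trivial normal bundles. Hence
\begin{equation}\label{eq:Li}
\mult_{L_i}D_V\ge m_q-d=m_2-1,
\end{equation}
and $\kappa\ge m+m_2-2$ by \eqref{eq:pagoda}.

The fiber of $M_Y$ over $q$ has normal bundle of type $(0,-1)$, and the transform of $L_1$ meets it transversally to $M_Y$. So $\bar s$ has normal bundle of type $(-1,-1)$ in $W$. Blow up $\bar s$, and let $P\cong\PP^1\times\PP^1$ be the exceptional divisor. Let $\Theta$, $\epsilon$, $\varphi$ be the restrictions to $P$ of the transforms of $D$, $E$, $G_1$. Then $\varphi$ is a fiber of $P\to\bar s$, and $\epsilon$ is a smooth curve of bidegree $(1,1)$, which corresponds to the conic in $\Pi$. If $\rho$ is a ruling that dominates $\bar s$, then
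$$\Theta\cdot\varphi=m_2,\qquad\Theta\cdot\rho=1+m_2-\kappa\le d.$$
The curves $f_2$ and $f_3$ give points $r_2,r_3\in\epsilon$, and $\mult_{r_i}\Theta\ge m_2-1$ by \eqref{eq:Li}.

The coefficient of $P$ in the log pull back of $\frac23D$ is $\frac23(m+m_2)-2<1$. So it is enough to show that
$$\Xi=\tfrac23\Theta+(\tfrac23m-1)\epsilon+\beta\varphi,\qquad\text{where}\ \beta=\max\{0,\tfrac23\kappa-1\},$$
is lc on $P$.

We claim that every ruling $\rho$ has coefficient $j\le\frac32$ in $\Theta$. Suppose first that $\rho$ is not on the transform of $M$. Then $j$ is the coefficient of a curve in the tangent cone of $D_V$ in $\Pi$. If this curve is not a line, then $j\le\frac12m_q\le1$. If it is a line, then it misses the direction of some $L_i$, so $j\le d\le\frac32$ by \eqref{eq:Li}.

Suppose now that $\rho$ is on the transform of $M$. Then $\rho$ meets $\epsilon$ at the direction of $\Gamma$, so away from $\varphi$, $r_2$ and $r_3$. Consider the blow up of $s\subset\wt X$. Its exceptional divisor is $\mathbb F_1$, with $\epsilon^2=1$, and it agrees with $P$ away from $\varphi$. On $\mathbb F_1$, a general curve in $|\epsilon+\varphi|$ through $r_2$ and $r_3$ has intersection $2m_2+1$ with the transform of $D$, and at least $2$ with $\rho$. Thus $2j+2(m_2-1)\le2m_2+1$, which proves the claim.

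Both $\frac23\Theta+(\frac23m-1)\epsilon$ and $\frac23\Theta+\beta\varphi$ have degree at most $1$ on $\rho$. By Lemma~\ref{lemma:adjunction}(ii), the boundary $\Xi$ is lc, except possibly at $z=\epsilon\cap\varphi$ when $\beta>0$. In this case write $\Theta=\gamma\epsilon+\Theta'$, where $\Theta'$ does not contain $\epsilon$. Then $\gamma\le d$, so $\epsilon$ has coefficient at most $1$ in $\Xi$. Moreover,
$$(\Theta'\cdot\epsilon)_z\le(1+2m_2-\kappa-2\gamma)-2(m_2-1-\gamma)=3-\kappa.$$
Since $\frac23(3-\kappa)+\beta=1$, Lemma~\ref{lemma:adjunction}(ii) shows that $\Xi$ is lc at $z$.
\end{proof}

\begin{lemma}\label{lemma:critical-p}
Let $\ell$ be critical, and let $S$ be different from $M_\ell$ and $M_{\ell_i}$. Suppose that $m+\mu_s>3$, and that $\mu_s>\frac32$ if $i=1$. Then $v(D)\le\frac32A(v)$ for every $v$ centered at $\ell\cap\ell_i$.
\end{lemma}

\begin{proof}
Note that $m>\frac32$ and $m-\mu_s<1$. Suppose that $v(D)>\frac32A(v)$. Let $z\in\bar f_i\cup e_i$ be a general point of the center of $v$ on $W$. Then $z\notin\bar s$ by Lemma~\ref{lemma:critical-s}. Put $\kappa=\mult_{\ell_i}D\le2$, and let $L$ be the bisecant that corresponds to $\ell_i$.

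Suppose that $v(I_\Gamma)=0$. Then $c(v)=v(I_L)$. The line $L$ has trivial normal bundle, and $\mult_LD_V\le d$ by \eqref{eq:pagoda}. Hence
$$v(D_V)\le d\big(A_V(v)-c(v)\big),\qquad v(F)\le A_V(v)-c(v).$$
This follows from Lemma~\ref{lemma:adjunction} if $c(v)>0$, and from \eqref{eq:alphaV5} otherwise. Now \eqref{eq:V5} gives $v(D)-\frac32A(v)\le-c(v)$, a contradiction. So $z$ lies on $B=\overline\Gamma+\bar s$.

We claim that $z\in e_i$, that $\wt D|_E$ has multiplicity at most $3$ at $q_i$, and that the direction $z$ has multiplicity less than $\frac32$ in its tangent cone.

If $i\ne1$, then $B\cdot\bar f_i=1=\bar s\cdot\bar f_i$, so $z\in e_i\setminus\bar f_i$. The two multiplicities are at most $m+1$ and $m-\mu_s$. If $i=1$, then $k<\frac32$ by \eqref{eq:mu-k}, so $z\in e_1$ by Lemma~\ref{lemma:adjunction}. A general curve in $|s+2f|$ through $q_1,q_2,q_3$ shows that the first multiplicity is at most $3$. Then the second one is at most $3-\mu_s$. The claim is proved.

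Near $z$, the log pull back of $\frac23D$ is $\frac23D_W+(\frac23m-1)\overline F+(\frac23\kappa-1)G_i$. If $\kappa\ge\frac32$, apply inversion of adjunction to $\overline F$. The resulting boundary is lc at $z$, by the claim and Lemma~\ref{lemma:adjunction}(ii) applied to $e_i$. If $\kappa<\frac32$, apply it to $G_i$. The resulting boundary has bidegree $(\frac23\kappa,\frac23\kappa-\frac13)$, so it is lc. Both cases contradict $v(D)>\frac32A(v)$.
\end{proof}

\section{The proofs}\label{section:proof}

\begin{proposition}\label{proposition:general}
If all lines on $X$ are good, then $(X,\frac23D)$ is lc.
\end{proposition}

\begin{proof}
We have $\tau_C(D)\le\frac32$ for every curve $C$. This follows from Propositions~\ref{proposition:curves} and~\ref{proposition:conic} and Lemmas~\ref{lemma:M}, \ref{lemma:line} and~\ref{lemma:critical-s}, the case $m\le\frac32$ being trivial.

Suppose that $T>\frac32A$, where $T=v(D)$ and $A=A(v)$ for some $v$. Then $v$ is centered at a point $p$. By Lemma~\ref{lemma:M}, we have $S\ne M_\ell$ for all lines $\ell\ni p$. Put $a=v(\mathfrak m_p)$ and $\mathcal B=|H-3p|$.

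Since $v(\frac23D+\frac13\mathcal B)>A+a$, Lemma~\ref{lemma:Nadel}(i) gives a monomial valuation $w=w_t$ along a curve $C\ni p$ such that
\begin{equation}\label{eq:violation}
2\phi(t)+w(\mathcal B)>3+3t.
\end{equation}
Then $C$ is a base curve of $\mathcal B$. By Lemmas~\ref{lemma:base} and~\ref{lemma:sigma}, it is a line or a conic, and $\mult_C\mathcal B=1$. So $w(\mathcal B)\le t$ and $\phi(t)>t+\frac32$. By Propositions~\ref{proposition:curves}(iii) and~\ref{proposition:conic},
\begin{equation}\label{eq:4-3}
\tau_Z(D)\le\tfrac43\quad\text{for every curve $Z$ that is not a line}.
\end{equation}

\emph{Case 1: no line passes through $p$.} Then $|H-2p|$ has no base curves. Lemma~\ref{lemma:Nadel}(i) for this system and $\lambda=\frac34$ gives
$$3T\le4A+2a.$$
Consider the link from $p$. If $S\ne M$, then the fibers of $M_Y$ give $\mult_pD\le3$. So $T\le3A-6a$ by Lemma~\ref{lemma:adjunction}(i), and hence $10T\le15A$, a contradiction.

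Let $S=M$. Since $\wt M\sim4h+K_{\wt X}$, we have $3T=10a+v(M_Y)+4c(v)$. Here $v(M_Y)\le A_Y(v)=A-2a$. A general member of $|H-3E|$ cuts out an integral cubic on $E\cong\PP^2$, whose threshold is at least $\frac56$. So $c(v)\le\frac65(A-3a)$ by inversion of adjunction. Thus $T\le\frac{29}{15}A-\frac{32}{15}a\le2A-2a$, and hence $4T\le6A$, a contradiction.

\emph{Case 2: exactly one line $\ell$ passes through $p$.} Put $e=v(I_\ell)$. Let $\theta$ be the maximum of $\frac43$ and the numbers $\tau_{C_2}(\wt D)$, computed on $\wt X$, for the curves $C_2\subset E$ that dominate $\ell$. Then $\theta\le2$. Let $\mathcal H\subset|H|$ be the system of surfaces singular along $\ell$, and let $\Delta=\frac1\theta D+(1-\frac1\theta)\mathcal H$.

The coefficient of $E$ in the log pull back of $\Delta$ is $1-\frac{2-m}\theta\le1$. So $u(\Delta)\le A(u)+u(I_\ell)$ for all $u$ with center $\ell$. By \eqref{eq:4-3} and Lemma~\ref{lemma:Nadel}(ii),
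\begin{equation}\label{eq:one-line}
T\le\theta A+(2-\theta)e.
\end{equation}
If $\theta=\frac43$, this and \eqref{eq:local} give $4T\le6A$. So $\theta>\frac43$. Let $C_2$ be a curve that computes $\theta$. Then $\theta\le m_2\le\mu\le m$, so $C_2$ is not of kind (b).

Let $k$ be the coefficient in $\wt D|_E$ of the fiber over $p$. Then $k\le3-\theta$. This follows from \eqref{eq:mu-k} if $C_2=s$, and by intersecting with $s+f$ otherwise.

In case (a), we have $\theta\le3-m$ by \eqref{eq:alphaV5}. The same holds in case (c) if $m\le\frac32$. In case (c) with $m>\frac32$, the center of $v$ is not contained in $s$ by Lemma~\ref{lemma:critical-s}, and $m-\mu\le3-\theta$. So Lemma~\ref{lemma:adjunction} always applies with $c=3-\theta$, and gives
$$T\le2e+(3-\theta)(A-2e).$$
Adding \eqref{eq:one-line}, we get $2T\le3A-(2-\theta)e$, a contradiction.

\emph{Case 3: two or three lines pass through $p$.} For each of them, let $f$ be the fiber over $p$. Then either $f_V$ is a point and $f$ is the fiber of $M_Y$ over it, or $f_V$ is a line. In the latter case $M_Y\cdot f_Y=1$, so $f_V$ meets $\Gamma$ once and transversally. Then $I_{f_V}\OO_Y$ is generically reduced along the fiber over this point.

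If $C$ is a conic, this gives $w(\mathcal B)=1$, and \eqref{eq:violation} contradicts Proposition~\ref{proposition:conic}. So $C$ is a line $\ell$. Likewise, Lemmas~\ref{lemma:sigma} and~\ref{lemma:line} show that $t>1$ and $C_2=s$. Using $\mathcal B_\ell$, we get
$$w(\mathcal B)\le2+w(I_{f_V})\le3.$$
We also have $w(\mathcal B)\le t$ and $\phi(t)\le2t$. So \eqref{eq:three} and \eqref{eq:violation} give $m+m_2>3$.

Suppose that $\ell$ is critical, so that $p=\ell\cap\ell_i$. If $i=1$, then $q\notin f_V$, so $w(\mathcal B)\le2$. Then $\mu_s>\frac32$ by \eqref{eq:phi} and \eqref{eq:violation}. For every $i$, Lemma~\ref{lemma:critical-p} now gives a contradiction.

Thus $\ell$ is not critical, and $L=s_V$ is a line that meets $\Gamma$ once. Since $\mult_LD_V=m_2>d$, we have $S_V=F_L$ and $n=1$. So $S$ can be singular only along $\ell$, the lines meeting $\ell$, and the image of the fiber over $L\cap\Gamma$. Also $\tau_\ell(D)\le\frac43$ by Lemma~\ref{lemma:line}.

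Suppose that only one other line $\ell'$ passes through $p$, and let $L'$ be the corresponding bisecant. The transforms of $L$ and $L'$ on $\overline F$ are disjoint, and no $(-2)$-curve joins them. So $L'\not\subset F_L$, and $\mult_{\ell'}S=1$ by \eqref{eq:pagoda}. Hence $S$ is singular along at most two curves through $p$, contrary to Lemma~\ref{lemma:Nadel}(iii).

Suppose that three lines pass through $p$. None of them is critical, so $\tau_{\ell'}(D)\le\frac43$ for each of these lines $\ell'$ by Lemma~\ref{lemma:line}. The fiber over $L\cap\Gamma$ is $f$, so $S$ is singular only along lines. By Lemma~\ref{lemma:Nadel}(iii), we have $T\le A+2v(I_{\ell'})$ for some line $\ell'\ni p$. Adding \eqref{eq:local} for $\ell'$, we get $2T\le3A$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Since $\mult_\ell M_\ell=3$, we have $\alpha(X)\le\frac23$. By Lemma~\ref{lemma:two} and Proposition~\ref{proposition:special}, we have $\alpha(X)\ge\frac12$, with equality if $X$ contains an isolated line. If it does not, then $\tau_p(D)<2$ for all $S$ and $p$. These numbers are at most $\frac{125}{63}$ for $n\ge4$, and they take finitely many values for $n\le3$. So $\alpha(X)>\frac12$. Assertion (iii) follows from Lemma~\ref{lemma:general} and Proposition~\ref{proposition:general}.
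\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:equivariant}]
As in \cite{CS}, the upper bounds are given by the invariant surfaces in (i) and (ii), and by $\frac12M_C$ for an invariant conic $C$.

Let $\mathcal D\subset|NH|$ be a $G$-invariant linear system such that $\frac1N\mathcal D$ has threshold $\lambda<\frac45$. The multiplier ideal of $\frac\lambda N\mathcal D$ defines a reduced invariant subscheme $Z$ of dimension at most $1$. By Nadel vanishing, $h^0(\OO_Z)=1$ and $h^1(\OO_Z)=0$. So $Z$ is a point or a tree of smooth rational curves. As $G$ fixes no point, it preserves a component $C$ of this tree, and $\deg C\notin\{1,3\}$. By convexity, some component $S$ of a general member of $\mathcal D$ satisfies $\tau_C(D)\ge1/\lambda>\frac54$.

If $\deg C=2$, then by Proposition~\ref{proposition:conic} the conic is special, $\lambda\ge\frac34$, and there is an invariant tacnodal surface in $|H|$. If $\deg C\ge4$, then $S$ is a scroll by Proposition~\ref{proposition:curves}(ii). By Lemma~\ref{lemma:scroll}, it is the only member of $|H|$ singular along $C$, so it is invariant. Either $C$ is its tacnodal curve and $\lambda\ge\frac34$, or $C$ is its ordinary triple curve and $\lambda\ge\frac23$. This gives all three lower bounds.
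\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:Vu}]
Theorem~\ref{theorem:main} and \cite{DKK} give $\frac12\le\alpha(V_u)\le\alpha_{\CC^*}(V_u)\le\frac12$.

The weights of $\CC^*$ on $H^0(V_u,H)$ differ by at most $12$. So, for $k\ge13$, the dihedral group of order $2k$ and $\CC^*\rtimes\boldsymbol\mu_2$ preserve the same linear subspaces of $\PP^{13}$. Hence they preserve the same points, lines, conics, twisted cubics and hyperplane sections of $V_u$. By \cite[\S\S2--4]{CS}, there is an invariant smooth conic, and there are no invariant points, lines or twisted cubics. Thus Theorem~\ref{theorem:equivariant} gives the same value for both groups.
\end{proof}

\begin{thebibliography}{KLPZ}

\bibitem[CS08]{CS08} I.~Cheltsov, C.~Shramov, \emph{Log canonical thresholds of smooth Fano threefolds}, with an appendix by J.-P.~Demailly, Russian Math. Surveys \textbf{63} (2008), 859--958.

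\bibitem[CS09]{CS09} I.~Cheltsov, C.~Shramov, \emph{Extremal metrics on del Pezzo threefolds}, Proc. Steklov Inst. Math. \textbf{264} (2009), 30--44.

\bibitem[CS]{CS} I.~Cheltsov, C.~Shramov, \emph{K\"ahler--Einstein Fano threefolds of degree $22$}, J. Algebraic Geom. \textbf{32} (2023), 385--428.

\bibitem[DKK]{DKK} S.~Dinew, G.~Kapustka, M.~Kapustka, \emph{Remarks on Mukai threefolds admitting $\CC^*$ action}, Mosc. Math. J. \textbf{17} (2017), 15--33.

\bibitem[Do]{Do} S.~Donaldson, \emph{A note on the $\alpha$-invariant of the Mukai--Umemura $3$-fold}, arXiv:0711.4357.

\bibitem[Fu]{Fu} K.~Fujita, \emph{On Fano threefolds of degree $22$ after Cheltsov and Shramov}, arXiv:2107.04816.

\bibitem[FN]{FN} M.~Furushima, N.~Nakayama, \emph{The family of lines on the Fano threefold $V_5$}, Nagoya Math. J. \textbf{116} (1989), 111--122.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES \textbf{36} (1969), 111--125.

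\bibitem[IP]{IP} V.~Iskovskikh, Yu.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[KLPZ]{KLPZ} A.-S.~Kaloghiros, Y.~Liu, A.~Petracci, J.~Zhao, \emph{The boundary of K-moduli of prime Fano threefolds of genus twelve}, arXiv:2603.29827.

\bibitem[Ka]{Ka} M.~Kawakita, \emph{Divisors computing the minimal log discrepancy on a smooth surface}, Math. Proc. Cambridge Philos. Soc. \textbf{163} (2017), 187--192.

\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Singularities of pairs}, Proc. Sympos. Pure Math. \textbf{62} (1997), 221--287.

\bibitem[KP1]{KP1} A.~Kuznetsov, Yu.~Prokhorov, \emph{Prime Fano threefolds of genus $12$ with a $\mathbb G_m$-action and their automorphisms}, \'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Article~3.

\bibitem[KP2]{KP2} A.~Kuznetsov, Yu.~Prokhorov, \emph{Rationality of Fano threefolds over non-closed fields}, arXiv:1911.08949.

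\bibitem[KPS]{KPS} A.~Kuznetsov, Yu.~Prokhorov, C.~Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018), 109--185.

\bibitem[Re]{Re} M.~Reid, \emph{Minimal models of canonical $3$-folds}, Adv. Stud. Pure Math. \textbf{1} (1983), 131--180.

\bibitem[Ta]{Ta} K.~Takeuchi, \emph{Some birational maps of Fano $3$-folds}, Compositio Math. \textbf{71} (1989), 265--283.

\end{thebibliography}

\end{document}
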